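\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,overcite}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\ }
\newcommand{\stm}[1]{\medskip\noindent{\it #1}\ }
\newcommand{\done}{\hfill$\square$\medskip}

\title{An energy criterion for rogue waves\\ in random oceanic sea states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
We prove that almost every periodic solution of the focusing nonlinear
Schr\"odinger (NLS) equation has a maximal amplitude of at least one quarter of
its energy $\int_0^L|u|^2dx$, and that the constant $1/4$ cannot be increased.
Each complex critical point of the Floquet discriminant, and so each homoclinic
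or nearly homoclinic mode, adds its imaginary part to this bound. Above an
explicit energy threshold, JONSWAP data with arbitrarily weak noise therefore
generate recurrent rogue waves with probability one, whatever their phases.
Applying the criterion requires no spectral computation
(PACS: 92.10.Hm, 47.20.Ky, 47.35+i).
\end{quote}

\head{Introduction}
An ocean wave is classed as a rogue wave once its height passes $2.2H_s$, where
$H_s$ is the significant wave height. In deep water the basic model for the
formation of such waves is the focusing NLS equation
\begin{equation}\label{NLS}
iu_t+u_{xx}+2|u|^2u=0,\qquad u(x+L,t)=u(x,t).
\end{equation}
The prediction problem is to decide from the initial sea state whether a rogue
wave will form, and how strong it will be.

Onorato {\it et al.}\cite{On} found numerically that extreme waves become more
frequent as the JONSWAP spectrum becomes more energetic and more peaked. Islas
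and Schober\cite{IS} proposed a predictor for individual realizations, the
splitting distance $\delta$ between two nearby complex points of the Floquet
spectrum. In their simulations small $\delta$, which signals proximity to
homoclinic data, went with rogue waves, and large $\delta$ with their absence.
Calini and Schober\cite{CS} developed this diagnostic further. The evidence for
it is numerical.

Analytical results cover other settings. Grinevich and Santini\cite{GS} describe
rogue wave recurrence for small perturbations of the Stokes wave. Large deviation
theory estimates the small probability of an extreme wave over a limited
time.\cite{DGV,GGKS} The work closest to ours is that of Bertola and
Tovbis\cite{BT} and Wright,\cite{Wr} who proved that the largest amplitude on a
finite-gap torus is the sum of the imaginary parts of the branch points in the
upper half plane. Bertola, El and Tovbis\cite{BET} obtained from this a rogue
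wave criterion for finite-gap solutions. These results take the spectrum as
given. They do not say which sea states have a spectrum that meets the criterion.

Here we show that every sufficiently energetic sea state does. There are three
main results.
1) For all periodic data, the imaginary parts of the periodic and antiperiodic
eigenvalues in the upper half plane add up to at least
$\frac14\int_0^L|u|^2dx+\Gamma$, where $\Gamma\ge0$ is the corresponding sum over
the critical points of the discriminant.
2) Almost every solution comes arbitrarily close to this amplitude or exceeds it,
recurrently and at every location. If $a$ is the root mean square of $|u|$, rogue
waves are almost sure when $La>8.8\sqrt2\approx12.45$, regardless of $\delta$.
3) The constant $1/4$ and the coefficient of $\Gamma$ are optimal.
To our knowledge the inequality in 1) is new even for finite-gap solutions.

\head{Random oceanic sea states}
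Let $H^1$ be the Sobolev space of $L$-periodic functions. For data in $H^1$,
equation \eqref{NLS} has a global solution that is bounded in $H^1$ and conserves
\[
m=\int_0^L|u|^2dx,\qquad P=\im\int_0^L\bar uu_x\,dx,\qquad
H=\int_0^L\big(|u_x|^2-|u|^4\big)dx .
\]
We call $m$ the energy of the sea. Write
\begin{equation}\label{data}
u(x,0)=\sum_{n\in\Z}u_ne^{ik_nx},\qquad k_n=2\pi n/L,\qquad
a^2=\frac mL=\sum_n|u_n|^2>0 .
\end{equation}
The bandwidth $\kappa$ is the standard deviation of $k_n$ under the weights
$|u_n|^2/a^2$. Neither $a$ nor $\kappa$ depends on the phases of the $u_n$.

By a {\it random sea} we mean \eqref{data} with independent coefficients, each
having a probability density on $\C$, such that $u(\cdot,0)\in H^1$ almost
surely. The main example is $u_n=C_ne^{-i\phi_n}+\eps_n\xi_n$. Here $C_n$ are the
JONSWAP amplitudes and $\phi_n$ the random phases used by Islas and
Schober,\cite{IS} the $\xi_n$ are independent standard complex Gaussians, and the
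noise levels $\eps_n>0$ are as small as one likes, with
$\sum n^2\eps_n^2<\infty$.

With $x$ measured in units of $1/k$, where $k$ is the carrier wave number, the
surface elevation is a carrier wave of amplitude $|u|/(\sqrt2k)$. Its crest to
trough height is $\sqrt2|u|/k$, and four times its standard deviation is
$H_s=2a/k$. The strength of the highest wave, its height divided by $H_s$, is
therefore
\begin{equation}\label{S}
S=\frac{U_{max}}{\sqrt2\,a},\qquad U_{max}=\sup_{x,\ t\ge0}|u(x,t)| .
\end{equation}

A subset of $H^1$ is called {\it negligible} if it is covered by countably many
zero sets of real analytic functions, each defined on a ball and not identically
zero there. A negligible set is meagre. It also has probability zero for every
random sea. Indeed, let $F$ be one of these functions and $F(v)=0$. Some Taylor
term of $F$ at $v$ is nonzero, so there is a trigonometric polynomial $e$ with
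rational coefficients for which $s=0$ is an isolated zero of $F(v+se)$. For fixed
$e$, the Borel set of such $v$ meets each line parallel to $e$ in a countable
set. Condition on the Fourier modes absent from $e$. The remaining ones have a
joint density, and Fubini's theorem gives probability zero.

\head{Floquet spectral theory}
Let $\Phi(x,\la)$ solve the Zakharov--Shabat system
\begin{equation}\label{ZS}
\Phi_x=U\Phi,\qquad
U=\begin{pmatrix}-i\la&u\\-\bar u&i\la\end{pmatrix},\qquad \Phi(0,\la)=I .
\end{equation}
The transfer matrix $M(\la)=\Phi(L,\la)$ is in $SU(2)$ for real $\la$. Hence
\begin{equation}\label{M}
M=\begin{pmatrix}T-ib&c+id\\-c+id&T+ib\end{pmatrix},\qquad T^2+b^2+c^2+d^2=1,
\end{equation}
where $T,b,c,d$ are entire, real on $\R$, and $O(e^{L|\im\la|})$. By Cauchy's
estimate $T'$ obeys the same bound. The Floquet discriminant $\Delta=2T$ is
invariant under the NLS flow, under translations, and under constant phase
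rotations of $u$.

By {\it eigenvalues} we mean the periodic and antiperiodic ones, that is, the
zeros of $1-T^2$. Let $\la_j$ be the eigenvalues and $\la_j^c$ the zeros of $T'$
in the open upper half plane $\C_+$, repeated according to multiplicity, and set
\begin{equation}\label{AG}
A=\sum_j\im\la_j,\qquad \Gamma=\sum_j\im\la_j^c .
\end{equation}
A complex double point $\la^d$ is a zero of $T'$. When a small perturbation
splits it, a zero of $T'$ stays nearby by Hurwitz's theorem. A nearly homoclinic
mode thus contributes about $\im\la^d$ to $\Gamma$.

We need the behavior of $M$ at infinity. Each column of $e^{i\la x}\Phi$
satisfies
\[
Y_1(x)=Y_1(0)+\int_0^xuY_2\,ds,\qquad
Y_2(x)=e^{2i\la x}Y_2(0)-\int_0^xe^{2i\la(x-s)}\bar uY_1\,ds .
\]
Since $u$ is continuous and periodic, iteration gives
\begin{equation}\label{asM}
e^{i\la L}M=\begin{pmatrix}1&0\\0&0\end{pmatrix}
+\frac1{2i\la}\begin{pmatrix}m+o(1)&-u(0)+o(1)\\
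\bar u(0)+o(1)&O(1/\la)\end{pmatrix}
\end{equation}
as $\la\to\infty$ in the sector $|\re\la|\le\im\la$. So at $\la=iy$,
$y\to\infty$,
\begin{equation}\label{as}
\begin{gathered}
2e^{-yL}T=1-\frac m{2y}+o(y^{-1}),\qquad
2e^{-yL}|b|=1-\frac m{2y}+o(y^{-1}),\\
\frac{ic}b=\frac{\re u(0)}y+o(y^{-1}),\qquad \frac{T'}T=-iL+O(y^{-2}).
\end{gathered}
\end{equation}
The last relation follows from Cauchy's estimate on the disc $|\la-iy|\le y/2$.

We use two facts about analytic functions on $\C_+$.\cite{Ga} The first is
Smirnov's theorem: a bounded function divided by an outer function has modulus at
most $1$ on $\C_+$ if this holds almost everywhere on $\R$. The second is that if
$F\not\equiv0$, $|F|\le1$, and $F$ vanishes at points $z_j\in\C_+$, then
\begin{equation}\label{J}
2\sum_j\im z_j\le\liminf_{y\to\infty}\ y\big(1-|F(iy)|\big).
\end{equation}
This holds because $|F|$ is dominated by every finite product of the factors
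$|\la-z_j|/|\la-\bar z_j|$.

The functions $2e^{i\la L}(T\mp1)$ are entire, are bounded on $\C_+$, and tend to
$1$ along the positive imaginary axis. They therefore have no singular inner
factor:
\begin{equation}\label{BO}
2e^{i\la L}(T\mp1)=B_\pm O_\pm,\qquad |O_+O_-|=4(1-T^2)\ \text{ on }\R .
\end{equation}
Here $O_\pm$ is outer, and $B_\pm$ is the Blaschke product over those $\la_j$
with $T(\la_j)=\pm1$. If $A<\infty$ we take
$B_\pm=\prod(\la-\la_j)/(\la-\bar\la_j)$. Since $|iy-\bar\la_j|\ge y$, dominated
convergence gives $|B_+B_-|(iy)=1-2A/y+o(y^{-1})$, and we have
\begin{equation}\label{asO}
|O_+O_-|(iy)=1+\frac{2A-m}y+o(y^{-1}),\qquad \frac{B_\pm'}{B_\pm}(iy)=O(y^{-2}).
\end{equation}

Finally we quote three results on the phase space. Let $\mathcal S\subset H^1$ be
the set of potentials whose nonreal eigenvalues are simple and whose real
eigenvalues are double. Let $\mathcal T\subset\mathcal S$ be the subset with no
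real eigenvalues, so that all eigenvalues are simple. Let $\Iso(v)$ be the
connected component of $v$ in its isospectral set in $L^2$.

(I) $\mathcal S$ is open and path connected,\cite{KLT} and $\mathcal T$ is dense
in $H^1$.\cite{KT}

(II) By the Arnold--Liouville theorem of Kappeler and Topalov,\cite{KT} each
point of $\mathcal T$ has an $L^2$-neighborhood $W$ that contains $\Iso(v)$ for
every $v\in W$ and carries real analytic canonical coordinates
$\sqrt{I_n}e^{i\theta_n}$, $n\in\Z$. The sets $\Iso(v)$ are the compact tori on
which all $I_n$ are constant. On $W\cap H^1$ the NLS flow is $\dot I_n=0$,
$\dot\theta_n=-\omega_n(I)$, with real analytic frequencies $\omega_n$.

(III) An invariant neighborhood of $u=0$ also carries real analytic canonical
coordinates in which the flow has this form.\cite{KLTZ} There the quartic
Birkhoff normal form\cite{GK} gives, for $L=1$,
\begin{equation}\label{BNF}
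\omega_n=(2\pi n)^2-4\sum_jI_j+2I_n+\text{higher order terms in }I .
\end{equation}
Other periods follow from the scaling $u\mapsto su(sx,s^2t)$.

\head{JONSWAP data and the energy threshold for rogue waves}

\stm{Theorem.}
(a) Every $u\in H^1$ satisfies
\begin{equation}\label{main}
A\ \ge\ \frac m4+\Gamma .
\end{equation}

(b) The following holds for all initial data outside a negligible set, and hence
almost surely for every random sea. For each $x_0$ and $\eps>0$ there is a
$\tau$ such that every time interval of length $\tau$ contains a $t$ with
\[
|u(x_0,t)|>\frac m4+\Gamma-\eps .
\]

(c) Let $\eps>0$. Whenever $La$ is large enough there is a smooth initial
condition with these values of $L$ and $a$ such that $U_{max}<(\frac14+\eps)m$
for all data in an $H^1$-neighborhood of it.

(d) Every solution satisfies $U_{max}^2\le a^2+(\frac34m+\frac12\kappa)^2$.

\medskip
Part (d) is an elementary complement to the others. By \eqref{S}, parts (b) and
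(d) say that almost surely
\begin{equation}\label{two}
\frac{La}4+\frac\Gamma a\ \le\ \sqrt2\,S\ \le\
\sqrt{1+\Big(\frac{3La}4+\frac\kappa{2a}\Big)^2}.
\end{equation}
This identifies two regimes in which the phases do not affect the outcome.

If $La>8.8\sqrt2$, rogue waves occur almost surely and keep recurring. Since
$8.8\sqrt2<4\pi$, it is enough that the Stokes wave with the same period and
energy have four unstable modes. For a period containing $N$ carrier waves,
$La=\pi NkH_s$. Twenty waves of steepness $kH_s/2=0.1$ are already above the
threshold.

If $\frac34La+\kappa/(2a)<2.9$, rogue waves never occur. This applies to all data
close in $H^1$ to the Stokes wave with $La=3.5$, which has a complex double point
at $i\sqrt{a^2-\pi^2/L^2}$. Data with arbitrarily small $\delta$ can therefore be
free of rogue waves for all time.

We prove the four parts in order.

\head{Energy and the nonlinear spectrum}
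The proof of (a) follows the pattern of Nevanlinna's second main theorem for the
values $1,-1,\infty$ of $T$, with $\Gamma$ as the ramification term. The usual
estimate of the logarithmic derivative leaves an error term. We replace it by a
pointwise bound that leaves none.

\stm{Proof of (a).}
We may assume $A<\infty$. Define
\[
g_\pm=\frac12+\frac i{2L}\left(\frac{T'}{T\mp1}-\frac{B_\pm'}{B_\pm}\right).
\]
The poles at the $\la_j$ cancel, so $g_\pm$ is analytic on $\C_+$. The function
$T\mp1$ is real on $\R$ and of exponential type, so its Hadamard product gives
\[
\im\frac{T'}{T\mp1}=\sum_{T(z)=\pm1}\im\frac1{\la-z}.
\]
The nonreal $z$ come in conjugate pairs, and subtracting $B_\pm'/B_\pm$ replaces
each term $1/(\la-\la_j)$ by $1/(\la-\bar\la_j)$. All remaining poles lie in the
closed lower half plane, so every term has negative imaginary part for
$\la\in\C_+$. Together with \eqref{as} and \eqref{asO} this shows that
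\begin{equation}\label{g}
\re g_\pm\ge\tfrac12\ \text{ on }\C_+,\qquad g_\pm(iy)=1+O(y^{-2}).
\end{equation}
Thus $1/g_+$ and $1/g_-$ both lie in the disc $|w-1|\le1$. Their distance is at
most $2$, which means that $|g_+-g_-|\le2|g_+g_-|$.

On $\R$ we have $|B_\pm|=1$, so $B_\pm'/B_\pm$ is purely imaginary and
$\im g_\pm=T'/(2L(T\mp1))$. At every real point that is not an eigenvalue,
\begin{equation}\label{key}
\frac{|T'|}{L(1-T^2)}=|\im(g_+-g_-)|\le2|g_+g_-| .
\end{equation}
Now consider
\[
F=\frac{2e^{i\la L}\,T'}{L\,g_+g_-\,O_+O_-}.
\]
This is a bounded analytic function on $\C_+$ divided by the outer function
$O_+O_-$. By \eqref{BO} and \eqref{key}, $|F|\le1$ almost everywhere on $\R$, and
hence on $\C_+$. By \eqref{as}, \eqref{asO} and \eqref{g},
\[
|F(iy)|=1-\frac m{2y}-\frac{2A-m}y+o(y^{-1}).
\]
Since $F$ vanishes at each $\la_j^c$, inequality \eqref{J} yields
$2\Gamma\le2A-m/2$. \done

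\head{From the spectrum to the highest wave}
To turn \eqref{main} into a statement about solutions we need three auxiliary
lemmas. The first two adapt the finite-gap amplitude formula\cite{BT,Wr} to our
data. The idea of examining the critical points of the amplitude on the torus is
taken from those papers.

\stm{Lemma 1.} Every $v\in H^1$ satisfies $\max|v|\le A$.

\stm{Proof.}
Assume $A<\infty$. After a translation and a phase rotation, $v(0)=\max|v|$. The
function $F=4e^{2i\la L}(b+ic)^2/(O_+O_-)$ has modulus at most $1$ on $\R$ by
\eqref{M} and \eqref{BO}, and hence on $\C_+$. By \eqref{as} and \eqref{asO},
$|F(iy)|=1+2(v(0)-A)/y+o(y^{-1})$. \done

\stm{Lemma 2.} Let $v\in\mathcal T$ maximize $\re u(0)$ over
$u\in\Iso(v)\cap H^1$. Then $\re v(0)\ge A$.

\stm{Proof.}
For real $\mu$ the matrix $N(x)=\Phi(x,\mu)M(\mu)\Phi(x,\mu)^{-1}$ is periodic
and satisfies $N_x=[U(\mu),N]$. Let $X_\mu$ be the smooth vector field
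$u_s=2iN_{12}$ on $H^1$. With $V=N/(\la-\mu)$ and
$\sigma_3=\operatorname{diag}(1,-1)$, we have
\[
V_x-[U(\la),V]=i[\sigma_3,N]=U_s .
\]
It follows that $\Phi_s=V\Phi-\Phi V(0)$, and so
\[
X_\mu M(\la)=\frac{[M(\mu),M(\la)]}{\la-\mu}.
\]
In particular $X_\mu T=0$, and the local flow of any real linear combination of
the $X_\mu$ keeps $v$ in $\Iso(v)$. Reading off the upper right entries gives,
for real $\la$ and $\mu$,
\[
X_\la\re u(0)=-2d(\la),\qquad X_\mu X_\la\re u(0)=-4K(\la,\mu),
\]
where
\[
K(\la,\mu)=\frac{b(\la)c(\mu)-b(\mu)c(\la)}{\la-\mu}.
\]
At the maximizer, therefore, $d\equiv0$ and the kernel $K$ is positive
semidefinite on $\R$.

The kernel is entire in both variables. The finite matrices of its Taylor
coefficients at $(0,0)$ are limits of matrices of divided differences, so they
too are positive semidefinite. Hence, for $\la\in\C_+$,
\[
|b+ic|^2-|b-ic|^2=4\im(b\bar c)=4\,\im\la\ K(\la,\bar\la)\ge0 .
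\]
A zero of $b+ic$ in $\C_+$ would be a zero of $b-ic$ as well. It would then be a
multiple zero of $1-T^2=(b+ic)(b-ic)$, which $v\in\mathcal T$ excludes. So
$F=(b-ic)/(b+ic)$ is analytic on $\C_+$, satisfies $|F|\le1$, and vanishes at
every $\la_j$. By \eqref{as}, $F(iy)=1-2\re v(0)/y+o(y^{-1})$. Now apply
\eqref{J}. \done

\stm{Lemma 3.} Every $v$ outside a negligible set lies in $\mathcal T$ and has
rationally independent frequencies $\omega_n$ in one of the charts (II).

\stm{Proof.}
{\it Step 1: the complement of $\mathcal T$ is negligible.}
Suppose $v$ has a multiple eigenvalue. Enclose it in a disc with rational center
and radius and no eigenvalue on its boundary. The boundary stays free of
eigenvalues on a ball containing $v$, which we take from a countable base of
$H^1$. The product of the squared differences of the eigenvalues in the disc is
real analytic on this ball and vanishes at $v$. It is not identically zero,
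because $\mathcal T$ is dense.

{\it Step 2: nonresonance passes between overlapping charts.}
Call a ball of $H^1$, contained in a chart (II) or (III), {\it good} if
$\sum\nu_n\omega_n\not\equiv0$ on it for every nonzero, finitely supported
integer vector $\nu$. On a good ball the frequencies are rationally independent
outside a negligible set. A small ball about $0$ is good. Indeed, by \eqref{BNF}
an identity $\sum\nu_n\omega_n\equiv0$ would force $\nu_j=2\sum_n\nu_n$ for every
$j\in\Z$, and so $\nu=0$.

Suppose a good ball, with coordinates $(I,\theta)$, meets a second ball, with
coordinates $(I',\theta')$, on which $\sum\nu_n\omega_n'\equiv0$. By Baire's
theorem there is a point $v$ in both at which the $\omega_n$ are rationally
independent and all $I_n$ and $I_n'$ are nonzero. By Kronecker's theorem its orbit
is dense in the torus $I=I(v)$. The functions $G=\exp(i\sum\nu_n\theta_n')$ and
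$I_j'$ are constant on the orbit, so all their derivatives with respect to the
$\theta_n$ vanish at $v$. Computed in the first chart, the Poisson bracket
$\{G,I_j'\}$ is therefore zero at $v$. In the second chart it is $\pm i\nu_jG$.
Thus $\nu=0$, and the second ball is good.

{\it Step 3: every point of $\mathcal T$ lies in a good ball.}
Fix $v\in\mathcal T$ and a ball about it inside a chart. By (I) there is a
polygonal path $v_s$ in $\mathcal S\setminus\{0\}$ from the good ball about $0$
to $v$. We claim that $v_s+h$ lies in $\mathcal T$ for all $s$, for some
arbitrarily small $h\in H^1$. Since $\mathcal S$ is open, we need only avoid real
eigenvalues, which by \eqref{M} are the real $\la$ with $M(\la)=\pm I$.

For real $\la$ the map $u\mapsto M(\la)\in SU(2)$ has differential
$M\int_0^L\Phi^{-1}\dot U\Phi\,dx$, where $\dot U$ is the variation of $U$. If
this is not onto, there is a nonzero $Z\in su(2)$ such that $\Phi Z\Phi^{-1}$ is
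diagonal for all $x$. This matrix is then a constant multiple of $\sigma_3$, so
$[U,\sigma_3]=0$ and $u\equiv0$. The differential is thus onto along the path and
its small translates.

Restrict $\la$ to $[-n,n]$. The set of small $h$ for which $M(\la)\ne\pm I$ all
along $v_s+h$ is open. It is also dense. Given $h_0$, compactness provides a
finite-dimensional space $E\subset H^1$ on which the differential is onto for all
$(s,\la)$. The solutions $(s,\la,h)$ of $M=\pm I$ with $h-h_0\in E$ small lie on
manifolds of dimension $\dim E+2-3$, whose projections to $E$ have measure zero.
Intersecting over $n$ proves the claim.

By (II) the translated path is covered by a finite chain of overlapping balls,
each inside a chart. By Step 2 all of them are good, and so is the ball about
$v$. Countably many good balls cover $\mathcal T$, and the lemma follows. \done

\stm{Proof of (b).}
Let the initial condition $v$ be as in Lemma 3. By (II) and Kronecker's theorem,
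the NLS flow on the compact torus $\Iso(v)$ is minimal. The orbit is bounded in
$H^1$, and hence so is its closure $\Iso(v)$. On this set, convergence in $L^2$
therefore implies uniform convergence, and $\re u(0)$ attains its maximum. By
Lemma 2 and part (a), the maximum is at least $m/4+\Gamma$. Translations preserve
$\Iso(v)$, so the relatively open subset where $|u(x_0)|>m/4+\Gamma-\eps$ is not
empty. A minimal flow on a compact space visits each nonempty open set with
bounded gaps between visits. \done

\head{Sea states with the weakest focusing}
The seas that come close to the constant $1/4$ consist of two copies per period
of an energetic pulse that carries no solitons.

\stm{Proof of (c).}
{\it Step 1: the pulse.}
For a Schwartz potential $w$ on the line, let $p(\la)$ be the reciprocal of the
transmission coefficient of \eqref{ZS}, and put $\beta=(1-|p|^2)^{1/2}$ on $\R$.
By inverse scattering theory,\cite{FT,Zh} every Schwartz function $r$ is the
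reflection coefficient of a Schwartz potential for which $p$ has no zeros in the
closed upper half plane. For this potential
\[
|p|^2=\frac1{1+|r|^2}\ \text{ on }\R,\qquad
\tilde m:=\int_\R|w|^2dx=\frac1\pi\int_\R\log(1+|r|^2)\,d\la .
\]
Take for $r$ a large multiple of a fixed bump function. Then $\tilde m$ is as
large as we wish, while $\beta\le1$ has a fixed compact support. So we can
arrange that
\begin{equation}\label{beta}
\int_\R\beta\,d\la<\eps\,\tilde m .
\end{equation}
Under smooth cutoffs converging to $w$ in the Schwartz class, $p$ converges
uniformly on the closed half plane, where it tends to $1$ at infinity, and
$\beta$ converges in $L^1$. We may therefore assume that $w$ is smooth and
supported in some interval $(0,\ell_0)$, that \eqref{beta} holds, and that $|p|$
is bounded away from zero on the closed half plane.

{\it Step 2: one pulse per period.}
Extend $w$ with period $\ell>\ell_0$, and mark its Floquet quantities with a
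tilde. Then $\tilde M_{11}=e^{-i\la\ell}p$. The function
$\Theta=\tilde M_{22}/\tilde M_{11}$ is bounded on $\C_+$ and unimodular on $\R$,
and $\Theta(iy)=O(y^{-2})$ by \eqref{asM}. Hence $|\Theta|<1$ on $\C_+$. It
follows that $1-\Theta$ is outer, and that $2\tilde T=\tilde M_{11}(1+\Theta)$
has no zeros in $\C_+$.

On $\R$ put $\vartheta=\la\ell-\arg p$, so that $\Theta=e^{2i\vartheta}$ and
$\tilde T=|p|\cos\vartheta$. The outer function
$\tilde O_+\tilde O_-/(1-\Theta)^2$ has boundary modulus
\[
\frac{1-\tilde T^2}{\sin^2\vartheta}=1+\beta^2\cot^2\vartheta .
\]
Its Poisson representation at $iy$, with \eqref{as} and \eqref{BO}, gives
\[
-y\log|\tilde B_+\tilde B_-|(iy)=\tilde m+\frac1\pi\int_\R
\frac{y^2}{\la^2+y^2}\log(1+\beta^2\cot^2\vartheta)\,d\la+o(1).
\]
By \eqref{J},
\[
2\tilde A\le\tilde m+\frac1\pi\int_\R\log(1+\beta^2\cot^2\vartheta)\,d\la .
\]

We have $|\vartheta'-\ell|\le C$ with $C$ independent of $\ell$. For $\ell>C$,
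divide $\R$ into the intervals on which $n\pi\le\vartheta\le(n+1)\pi$, and let
$\beta_n$ be the maximum of $\beta$ on the $n$th one. Since
\[
\int_0^\pi\log(1+\beta_n^2\cot^2\vartheta)\,d\vartheta
=2\pi\log(1+\beta_n)\le2\pi\beta_n,
\]
the integral over $\R$ is at most $2\pi(\ell-C)^{-1}\sum\beta_n$. The intervals
have lengths between $\pi/(\ell+C)$ and $\pi/(\ell-C)$, and $\beta$ is continuous
and rapidly decreasing, so this bound tends to $2\int\beta$. Therefore
\begin{equation}\label{At}
\limsup_{\ell\to\infty}\tilde A\le\frac{\tilde m}2+\frac1\pi\int_\R\beta\,d\la
<\Big(\frac12+\frac\eps\pi\Big)\tilde m .
\end{equation}

{\it Step 3: two pulses per period.}
Regard the same function as an initial condition $v$ of period $L=2\ell$. Then
$m=2\tilde m$ and $M=\tilde M^2$, so
\[
1-T^2=4\tilde T^2(1-\tilde T^2).
\]
As $\tilde T$ has no zeros in $\C_+$, we get $A=\tilde A$. The energy has doubled
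while $A$ is unchanged. By \eqref{At}, $A<(\frac14+\eps)m$ for all large $\ell$.
The product $La=2\sqrt{\ell\tilde m}$ takes every large value. The scaling
$u\mapsto su(sx,s^2t)$ adjusts $L$ without changing $La$ or $A/m$.

{\it Step 4: nearby data.}
Suppose that data $v_n\to v$ in $H^1$ have $U_{max}\ge(\frac14+\eps)m(v_n)$.
Choose a time at which the $n$th solution comes within $1/n$ of its $U_{max}$,
and translate the peak to $x=0$. These profiles are bounded in $H^1$, so a
subsequence converges uniformly to some $v_*\in H^1$. This limit has the same
discriminant as $v$, and $|v_*(0)|\ge(\frac14+\eps)m>A$. This contradicts
Lemma 1. \done

The coefficient of $\Gamma$ cannot be increased either. For the Stokes wave,
$T=\cos(L\sqrt{\la^2+a^2})$, and so
\[
\Gamma=\sum_{1\le n<La/\pi}\sqrt{a^2-(n\pi/L)^2},\qquad A=a+2\Gamma .
\]
As $La\to\infty$, the Riemann sum gives $\Gamma/m\to1/4$, and the ratio of the
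two sides of \eqref{main} tends to $1$.

\stm{Proof of (d).}
Fix $t$. Let $\rho=|u|$, $h=\max\rho$ and $z=(h^2-a^2)^{1/2}$. The
Cauchy--Schwarz inequality gives $\int\rho_x^2\le\int|u_x|^2-P^2/m$. At $t=0$ the
right side equals $m\kappa^2$, and $\int|u|^4\ge ma^2$. By conservation,
\[
\int_0^L(\rho_x^2-\rho^4)\,dx\le H-P^2/m\le m(\kappa^2-a^2).
\]
Over one period $\rho$ crosses the interval $[a,h]$ at least twice. Hence
\[
m(\kappa^2+z^2)\ge\int_0^L\big[\rho_x^2+\rho^2(h^2-\rho^2)\big]dx
\ge4\int_a^h\rho\sqrt{h^2-\rho^2}\,d\rho=\frac43z^3 .
\]
If $z>\frac34m+\frac12\kappa$, then $z^2>\frac32m\kappa$ and
$\frac43z-m>\frac23\kappa$. Multiplying gives $\frac43z^3-mz^2>m\kappa^2$, a
contradiction. \done

By \eqref{two}, when $La$ is large compared with $1+\kappa/a$, the energy fixes
the strength of the highest wave to within a factor close to $3$. Nearly
homoclinic modes raise the guaranteed strength, in line with the correlation seen
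by Islas and Schober.\cite{IS} They do so through their height above the real
axis rather than through $\delta$.

We close with the limits of these results. We give no bound on the waiting time
$\tau$, so $\delta$ may still be informative over a fixed finite time. Parts (a)
and (d) hold for every JONSWAP realization, but the almost sure statement (b)
uses the noise. Some such assumption is needed, since a single mode with a random
phase has $|u|\equiv a$. The constant $1/4$ is optimal as $La\to\infty$, and we
do not claim that $8.8\sqrt2$ is the least threshold for the particular level
$2.2$. Finally, the theorem concerns equation \eqref{NLS}, which omits wave
breaking and dissipation.

\end{document}
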